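\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Blow-up with arbitrarily small swirl for the axially symmetric Navier--Stokes equations with a dissipative force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known regularity criteria on the size of $\Gamma=ru_\theta$ require logarithmic decay at the axis, and it is open whether smallness is enough. Their proofs use the equation of $\Gamma$, the Biot--Savart law, and integral inequalities for $u$ and $\omega_\theta/r$. We show that this information cannot give a positive answer. For every $\eps>0$ we construct a solution with $|\Gamma|\le\eps$ that blows up in finite time. It is driven by a force that has no azimuthal component and can only decrease the kinetic energy and the integral of every convex function of $\omega_\theta/r$. Without swirl, such a force never creates a singularity on the axis. The blow-up rate exceeds the Type~I rate by just a double logarithm. A second singular solution obeys $|\Gamma|\le C|\ln r|^{-1/4}$ and all the inequalities behind the criteria of Wei and Palasek. The unforced problem is not decided here.
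\end{abstract}

\noindent{\bf Key words}\ axial symmetry, Navier--Stokes inequality, small swirl, blow-up.

\noindent{\bf MSC2020}\ 35Q30, 35B44, 76D05.

\section{Introduction}

Let $(r,\theta,z)$ be cylindrical coordinates. We consider solutions $u=b+u_\theta e_\theta$, with $b=u_re_r+u_ze_z$, of
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=F,\qquad \nabla\cdot u=0\qquad\text{in }\R^3\times[0,T),
\end{equation}
where $u$, $p$ and $F$ are axially symmetric. Write $\dd x=r\dd r\dd z$, $\omega=\nabla\times u$ and
$$\Gamma=ru_\theta,\qquad \Omega=\frac{\omega_\theta}{r},\qquad J=\frac{\omega_r}{r}=-\frac{\partial_z\Gamma}{r^2},\qquad \Delta_\pm=\Delta\pm\frac2r\partial_r .$$
Then
\begin{gather}
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2=\int F\cdot u\dd x,\label{en}\\
\partial_t\Gamma+b\cdot\nabla\Gamma-\Delta_-\Gamma=rF_\theta,\label{Gam}\\
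\partial_t\Omega+b\cdot\nabla\Omega-\Delta_+\Omega-\partial_z\frac{\Gamma^2}{r^4}=\frac{(\nabla\times F)_\theta}{r}.\label{Om}
\end{gather}
For $F=0$, equation \eqref{Gam} bounds $\Gamma$ by its initial supremum, which is a scale-invariant estimate. Wei \cite{Wei} proved that slightly more, namely $|\Gamma|\le|\ln r|^{-3/2}$ near the axis, implies global regularity. Palasek \cite{Pal} recently lowered the exponent to $5/4$. Whether $|\Gamma|\le\eps$ suffices for some absolute constant $\eps>0$ is open \cite{BH,Pal}.

In these proofs the logarithm comes from the failure of Hardy's inequality in the plane, so one might hope to remove it by estimating more carefully. We show that this is impossible. We introduce a class of forces under which the proofs remain valid, and find singular solutions with arbitrarily small swirl in this class.

\begin{defn}\label{def}
Let $u$ solve \eqref{NS}, with $u\in C^\infty([0,T);H^j)$ for all $j$. The force $F$ is \emph{dissipative} if for every $t<T$
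\begin{enumerate}
\item[(i)] $F_\theta=-\kappa(t)u_\theta$ for some number $\kappa(t)\ge0$;
\item[(ii)] $\int F\cdot u\dd x\le0$;
\item[(iii)] $\int\beta'(\Omega)\,r^{-1}(\nabla\times F)_\theta\dd x\le0$ for every convex $\beta\in C^2(\R)$ with $\beta(0)=\beta'(0)=0$.
\end{enumerate}
It is \emph{$L^2$-dissipative} if (i), (ii) hold and (iii) holds for $\beta(k)=k^2$.
\end{defn}

By \eqref{Om}, condition (iii) says that
\begin{equation}\label{Cas}
\frac{\mathrm d}{\mathrm dt}\int\beta(\Omega)\dd x+\int\beta''(\Omega)|\nabla\Omega|^2\dd x+2\int\beta(\Omega|_{r=0})\dd z\le\int\beta'(\Omega)\,\partial_z\frac{\Gamma^2}{r^4}\dd x .
\end{equation}
For $F=0$ this is an identity. Thus a dissipative force preserves the energy inequality, the maximum principle for $\Gamma$ and the $L^p$ energy estimates for $\Omega$, with the full viscous terms.

\begin{rem}\label{rem1}
If $\Gamma=0$ and $F$ is dissipative, then by \eqref{Cas} no $L^p$ norm of $\Omega$ increases. Hence $|\omega|\le Cr$, and the energy bound keeps $u$ bounded near the axis.

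With swirl, the arguments of \cite{Wei,Pal} apply without change to $L^2$-dissipative forces. They use the energy inequality, the maximum principle, \eqref{Cas} with $\beta(k)=k^2$, estimates for the Biot--Savart law, and the equation of $J$. The last is a consequence of \eqref{Gam}, and only acquires the favourable term $-\kappa J$. Their conclusion is $\sup_{t<T}\|\Omega(t)\|_{L^2}<\infty$.
\end{rem}

We say that $u$ \emph{blows up} at time $T$ if it is unbounded in every neighbourhood of $(0,T)$ and $\|\Omega(t)\|_{L^2}\to\infty$ as $t\to T$. The main result is the following.

\begin{thm}\label{thm1}
For every $\eps\in(0,1]$ there are $T\in(0,e^{-e})$, $C_\eps>0$ and a solution of \eqref{NS} with a dissipative force, such that $F_\theta=0$,
$$0\le\Gamma\le\eps\quad\text{in }\R^3\times[0,T),$$
and $u$ blows up at time $T$. Moreover,
\begin{equation}\label{rate}
C_\eps^{-1}\le\frac{\sqrt{T-t}\,\|u(t)\|_{L^\infty}}{\ln\ln\frac1{T-t}}\le C_\eps,\qquad
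r|u|\le C_\eps\ln\ln\frac1r\quad\text{for }r\le e^{-e}.
\end{equation}
\end{thm}

Here $\Gamma$ and $J$ satisfy exactly the equations of the unforced problem, and $b$ is given by the exact Biot--Savart law. If we keep only the inequalities listed in Remark~\ref{rem1}, even logarithmic decay of the swirl fails to prevent a singularity.

\begin{thm}\label{thm2}
There are a constant $C$ and a solution of \eqref{NS} with an $L^2$-dissipative force that blows up at a finite time $T$ and satisfies
$$|\Gamma(r,z,t)|\le C|\ln r|^{-1/4}\qquad\text{for all }0<r\le\tfrac12,\ z\in\R,\ t<T.$$
\end{thm}

So the best exponent that the scheme of \cite{Wei,Pal} can reach lies between $1/4$ and $5/4$. In particular it is not zero.

\begin{rem}
The force is smooth for $t<T$, but we impose no bound on it as $t\to T$. We also do not impose the local energy inequality. The theorems therefore do not decide whether unforced solutions can blow up. They show that a proof of regularity for small swirl needs more than \eqref{en}, \eqref{Gam}, \eqref{Cas} and the Biot--Savart law. One such further fact is that $\Omega$ is carried by the same field $b$ as $\Gamma$, which \eqref{Cas} does not record.
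\end{rem}

We turn to earlier work. Unforced solutions without swirl are smooth by the theorems of Ladyzhenskaya \cite{La} and Ukhovskii--Yudovich \cite{UY}. Chen, Fang and Zhang \cite{CFZ} used the pair $(\Omega,J)$ to prove regularity when $|\Gamma|\le Cr^\alpha$ with $\alpha>0$. The condition $|\Gamma|\lesssim|\ln r|^{-k}$ was then treated for $k>2$ by Q.~S.~Zhang \cite{Zh}, for $k=2$ by Lei and Zhang \cite{LZ}, for $k=3/2$ in \cite{Wei}, and for $k=5/4$ in \cite{Pal}; see also \cite{Zhou}. Palasek observes that going below $k=1$ seems to need new ideas.

In another direction, the bound $r|u|\le C$ implies regularity \cite{CSTY,KNSS}. Pan \cite{Pan} weakened this to $r|b|\le(\ln\ln(3/r))^\alpha$ for a small $\alpha>0$, and related results are in \cite{Ser,CTZ}. The route there is to obtain a modulus of continuity of $\Gamma$ from \eqref{Gam} and then apply a logarithmic criterion. By \eqref{rate}, this route cannot reach any $\alpha>1$.

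The idea of testing a method on a relaxed problem is due to Scheffer \cite{Sch}, who constructed singular solutions of the Navier--Stokes inequality. Tao's averaged equation \cite{Tao} plays a similar role. Neither model retains \eqref{Gam}. Wu \cite{Wu} showed that solutions of the linear equation \eqref{Gam} can lose continuity under a supercritical drift, which in that work is not tied to $\Gamma$. The recent blow-up with a smooth force \cite{OA,LR} is not axially symmetric.

The construction works as follows. A strain of rate $\lambda$ along the axis compresses swirl of size $\eps$ into a Burgers core \cite{Bu}, with pressure drop of order $\eps^2\lambda$. The variation of this drop along the axis produces $\Omega$, and must pay for the viscous flux through every level set of $\Omega$. A profile $\Omega\sim|x|^{-1}$ extending over $M$ scales has bounded flux through each level set, but can generate a strain of order $M$, much as in the planar example of Bahouri and Chemin \cite{BC}. So the loop closes when $\eps^2M$ is large. To collect the gain, we place the extreme values of $\Omega$ in a thin tube around the core. Logarithmic cut-offs make the viscous cost of the tube negligible. Finally, the amplitude of the inflow must grow double logarithmically to keep the swirl from being absorbed at the axis.

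Section~2 builds the profile and proves five lemmas. Section~3 deduces the theorems.

\section{Notations and Lemmas}

Put $\tau=T-t$, $s=-\ln\tau$, $s_0=-\ln T$ and $y=x/\sqrt\tau$. In this section $(r,z)$ are the cylindrical coordinates of $y$, $\rho=|y|$, and $\dd y=r\dd r\dd z$. For a smooth function $\varphi$ of $(r^2,z)$, the field
$$B[\varphi]=-r\partial_z\varphi\,e_r+(2\varphi+r\partial_r\varphi)\,e_z$$
is smooth and divergence free, and its curl is $-r\Delta_+\varphi\,e_\theta$. Recall that $\Delta_+$ is the Laplacian of $\R^4\times\R$ acting on functions that are radial in $\R^4$. We look for a solution of the form
\begin{equation}\label{ans}
b=\tau^{-1/2}A(s)B(y,s),\qquad \Omega=\tau^{-3/2}A(s)W(y,s),\qquad \Gamma=\gamma(s)\Theta(y,s),
\end{equation}
where $B=B[\varphi]$, $W=-\Delta_+\varphi$ and
\begin{equation}\label{Th}
\cL\Theta:=\partial_s\Theta+\Big(\frac y2+AB\Big)\cdot\nabla\Theta-\Delta_-\Theta=0 .
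\end{equation}
The functions $A$ and $\gamma$ are smooth, with
$$0\le A'\le\eta A,\qquad 0<\gamma\le1,\qquad \gamma'\le0 .$$
Here $\eta\in(0,1/200]$ is an absolute constant, fixed in Lemma~\ref{cost}. The profile depends on a parameter $\delta>0$, and we set
$$M=\ln\frac1\delta,\qquad \rho_\delta=(\rho^2+\delta^2)^{1/2},\qquad L=\ln A,\qquad H=\sqrt L .$$

The letters $C,c$ denote absolute positive constants, while $C_\delta,c_\delta$ may depend on $\delta$. The symbol $o(1)$ refers to $A\to\infty$ with $\delta$ fixed. \emph{In all the lemmas, $\delta$ is below an absolute constant and $A(s_0)$ is large depending on $\delta$.} We call $g\in C^1(\R)$ \emph{admissible} if it is nondecreasing and $g(0)=0$, and we write
$$[g]=g(H)-g(-H).$$

All cut-offs are made from the nonincreasing function
$$\chi(t)=\frac{E(2-t)}{E(2-t)+E(t-1)},\qquad E(t)=e^{-1/t}\mathbf 1_{t>0},$$
which equals $1$ for $t\le1$ and $0$ for $t\ge2$. Let
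$$m(\rho)=\frac12\ln\frac{1+\rho^2}{\delta^2+\rho^2}=\frac12\int_{\delta^2}^1\frac{\mathrm dq}{q+\rho^2}.$$
The two expressions give
\begin{equation}\label{m}
\max\Big\{\frac1{4(1+\rho^2)},\ \ln\frac1{\rho_\delta}\Big\}\le m\le\frac1{2\rho^2},\qquad 0\le-\rho m'\le2m,\qquad |m'|\le\frac1{\rho_\delta}.
\end{equation}
With an absolute constant $\rho_0\in(0,1/10)$ to be chosen, and $\delta\le\rho_0$, define
$$\varphi_0=z\,m(\rho)\,\chi\Big(\frac{\rho}{5\sqrt A}\Big)+v,\qquad v=-2(\rho_\delta-\delta)\,\chi\Big(\frac\rho{\rho_0}\Big).$$
Put $B_0=B[\varphi_0]$, $W_0=-\Delta_+\varphi_0$ and $\Lambda=z^2/(\delta^2+r^2)$. The first term of $\varphi_0$ is an inflow along the plane $z=0$, with strain about $M$ at the origin. The term $v$ makes $W_0$ positive near the origin, which is what gives part (c) below.

\begin{lem}\label{base}
For a suitable $\rho_0$ the following hold.

{\rm(a)} We have $|\varphi_0|\le C\rho(1+m)$ and $|\nabla\varphi_0|\le C(1+m)$. For $\rho\ge\rho_0$ we have $|\varphi_0|+\rho|\nabla\varphi_0|\le C\rho^{-1}$. Also
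$$|\nabla^jW_0|\le C\rho_\delta^{-1-j}(1+\rho)^{-2}\quad(j=0,1,2),\qquad \rho|\partial_sB_0|+\rho^3|\partial_sW_0|\le C\eta\,\mathbf 1_{5\sqrt A\le\rho\le10\sqrt A}.$$

{\rm(b)} If $\frac12\le\Lambda\le1$ and $\rho\le5\sqrt A$, then $B_0\cdot\nabla\Lambda\ge m/2$.

{\rm(c)} For every admissible $g$, $\displaystyle\int g'(W_0)|\nabla W_0|^2\dd y\le C[g]$.
\end{lem}

\begin{proof}
We have $|v|\le2\rho$ and $|\nabla v|\le2+4\|\chi'\|_{L^\infty}$, and $|m^{(j)}|\le C_j\rho^{-2-j}$. For a radial function $f$,
$$\Delta_+f=f''+4f'/\rho,\qquad \Delta_+(zf)=z(f''+6f'/\rho).$$
Hence, for $\rho\le\rho_0$,
$$W_0=\frac{8\rho^2+10\delta^2}{\rho_\delta^3}+\frac{z(5\rho^2+7\delta^2)}{\rho_\delta^4}-\frac{z(5\rho^2+7)}{(1+\rho^2)^2}.$$
These facts and \eqref{m} give (a). The three terms lie in $[8/\rho_\delta,10/\rho_\delta]$, $[-7/\rho_\delta,7/\rho_\delta]$ and $[-7\rho,7\rho]$ respectively, so
\begin{equation}\label{pos}
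\frac1{2\rho_\delta}\le W_0\le\frac{18}{\rho_\delta}\qquad\text{for }\rho\le\rho_0 .
\end{equation}

For (b), let $\ell=r^2/(\delta^2+r^2)\in[0,1)$. In the region considered, $z^2\ge\rho^2/3$. By \eqref{m},
$$\frac12B[zm]\cdot\nabla\ln\Lambda=(2+\ell)m+(r^2+\ell z^2)\frac{m'}\rho\ge\ell m+2(1-\ell)m\frac{z^2}{\rho^2}\ge\frac23m .$$
In the same region $|\nabla\ln\Lambda|\le4/|z|\le7/\rho$. Thus $|B[v]\cdot\nabla\ln\Lambda|\le C_*$, with $C_*$ independent of $\rho_0$. On the support of $v$ we have $m\ge\ln(1/(3\rho_0))$. Choose $\rho_0$ so that this is at least $3C_*$. Then $B_0\cdot\nabla\ln\Lambda\ge m$, and (b) follows.

For (c), note that $|W_0|\le C/\delta\le H$. Use the partition of unity $\phi_n=\chi(2^{-n}\rho_\delta)-\chi(2^{1-n}\rho_\delta)$, $n\in\mathbb Z$, in which $\phi_n$ is supported in $2^{n-1}\le\rho_\delta\le2^{n+1}$. Let $O_n$ be the oscillation of $g(W_0)$ on this set. Integration by parts and (a) give
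$$\int\phi_ng'(W_0)|\nabla W_0|^2\dd y\le O_n\|\nabla\cdot(\phi_n\nabla W_0)\|_{L^1}\le C\,O_n\min\{1,4^{-n}\}.$$
If $2^{n+1}\le\rho_0$, then by \eqref{pos} the values of $W_0$ on the support of $\phi_n$ lie in
$$[2^{-n-2},\,36\cdot2^{-n}]\cap[-H,H].$$
These intervals have bounded overlap, so the corresponding $O_n$ add up to at most $C[g]$. For the remaining $n$, use $O_n\le[g]$ and sum the geometric series.
\end{proof}

We now change $W_0$ inside the tube $\cT=\{r\le A^{-1/6},\ |z|\le2\}$. Let
$$\xi=\frac{\ln(1/r)}{L},\qquad \zeta=\chi(|z|)\big(1-\chi(6\xi)\big),\qquad a(z)=2\chi\Big(\frac32+\frac z\delta\Big)-1,$$
and define
\begin{equation}\label{W}
W=(1-\zeta)W_0+\zeta\,H\,a(z)\,\chi(6\xi-3).
\end{equation}
The function $a$ decreases from $1$ to $-1$ on $[-\delta/2,\delta/2]$. Observe that
\begin{itemize}
\item $W$ is compactly supported, $|W|\le H$, and $V:=W-W_0$ is supported in $\cT$;
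\item $W=(1-\chi(|z|))W_0$ for $r\le A^{-5/6}$, so $W$ is smooth;
\item $W$ is nonincreasing in $z$ on $\{r\le A^{-1/3},\ |z|\le1\}$, and equals $Ha(z)$ there if also $r\ge A^{-2/3}$.
\end{itemize}
Let $\varphi_1$ be the Newtonian potential of $V$ in $\R^5$, so that $-\Delta_+\varphi_1=V$. Put $\varphi=\varphi_0+\varphi_1$ and $B_1=B[\varphi_1]$. This completes the definition of $b$.

\begin{lem}\label{tube}
{\rm(a)} $|V|+|\partial_sV|\le CH$, $\ \|\Delta V\|_{L^1}=o(1)$, and $\|\nabla V\|_{L^2}\le C$.

{\rm(b)} $(1+\rho)|\nabla\varphi_1|+|B_1|+|\partial_sB_1|\le o(1)(1+\rho)^{-3}$.

{\rm(c)} There is an absolute constant $N$ such that $\int_\R|\partial_z(g(W))|\dd z\le N[g]$ for all $r>0$ and all admissible $g$.
\end{lem}

\begin{proof}
The first bound in (a) follows from $0\le L'\le1$ and $\partial_s\xi=-\xi L'/L$, since $\partial_sW_0=0$ in $\cT$. Let $f=f(\xi)$ be one of the two radial cut-offs $1-\chi(6\xi)$ and $(1-\chi(6\xi))\chi(6\xi-3)$. Then
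$$\partial_rf=-\frac{f'}{rL},\qquad \Big(\partial_r^2+\frac1r\partial_r\Big)f=\frac{f''}{r^2L^2},\qquad \frac{\mathrm dr}{r}=-L\dd\xi .$$
The other factors in $V/H$ are bounded in $C^2$ by $C_\delta$. Therefore
$$\|\Delta V\|_{L^1}\le C_\delta H(L^{-1}+A^{-1/6}),\qquad \|\nabla V\|_{L^2}^2\le CH^2L^{-1}+C_\delta(L^{-1}+H^2A^{-1/3}).$$
As $H^2=L$, this proves (a).

For (b), regard $\cT$ as a subset of $\R^5$. Integrating first along the axis, we find $\int_\cT|Y-Y'|^{-4}\dd Y'\le CA^{-1/6}$ for every $Y\in\R^5$. For $|Y|\ge4$ the integral is at most $CA^{-2/3}|Y|^{-4}$. Treating the kernel $|Y-Y'|^{-3}$ in the same way, we obtain
$$(1+\rho)^3|\varphi_1|+(1+\rho)^4|\nabla\varphi_1|\le CHA^{-1/6}.$$
The same bound holds for $\partial_s\varphi_1$, and (b) follows.

For (c) we use the following consequence of Wilkie's theorem \cite{Wi}; see \cite[Chapter 3]{vdD}. If $S\subset\R^n\times\R$ is definable in $(\R,+,\cdot,<,\exp)$, then each fibre of $S$ over $\R^n$ is a union of at most $N$ points and intervals, where $N$ depends only on $S$.

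The function $W$ of $(\delta,A,r,z)$ is built from algebraic operations, $\exp$, $\ln$, distinctions of cases and derivatives. So the set $\{\partial_zW\ne0\}$ is definable. For fixed $(\delta,A,r)$ it therefore consists of at most $N$ intervals in $z$. On each of them $g(W)$ is monotone, with values in $[g(-H),g(H)]$.
\end{proof}

Next we define the swirl. Let $\mu(z)=K(1+m(|z|))$, where $K\ge1$ is an absolute constant chosen below. Let $\Theta$ solve \eqref{Th} with
$$\Theta|_{s=s_0}=\big(1-e^{-A\mu r^2}\big)\,\chi\big(\rho/(5\sqrt A)\big).$$
In the original variables, the quotient of $\Theta$ by the squared distance to the axis solves a linear parabolic equation in $\R^5$. Its coefficients are smooth and bounded with all derivatives on compact subintervals of $[0,T)$, and its initial value is in $C_c^\infty$. Hence $\Theta$ exists for all $s\ge s_0$, and $\Theta/r^2$ is a Schwartz function of $y$. The maximum principle gives $0\le\Theta\le1$. All comparisons below take place at points with $r>0$, where the coefficients of $\cL$ are smooth.

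\begin{lem}\label{swirl}
{\rm(a)} For a suitable $K$, we have $\Theta\le(A\mu r^2)^{3/4}$.

{\rm(b)} There is $c_\delta>0$ with the following property. If
\begin{equation}\label{sum}
\int_{s_0}^\infty e^{-c_\delta A(s)}\dd s\le\frac18,
\end{equation}
then $\Theta\ge\frac12$ whenever $s\ge s_0$, $|z|\le\delta/2$ and $16\le MAr^2\le32$.
\end{lem}

\begin{proof}
(a) Let $\overline\Theta=(A\mu r^2)^{3/4}$. The claim holds at $s=s_0$, on the axis, and wherever $\overline\Theta\ge1$. So it suffices to prove $\cL\overline\Theta\ge0$ where $0<\overline\Theta<1$. We compute
$$\frac{\cL\overline\Theta}{\overline\Theta}=\frac34\Big\{\frac1{r^2}+\frac{A'}A+1-2A\partial_z\varphi+\Big(\frac z2+AB_z\Big)\frac{\mu'}\mu\Big\}-\frac{(\mu^{3/4})''}{\mu^{3/4}} .$$
In this region $r\le A^{-1/2}\le\delta$. Hence $|z|\le\rho\le z_\delta:=(z^2+\delta^2)^{1/2}$. Writing $m$ for $m(|z|)$, we get from \eqref{m} and Lemmas~\ref{base} and~\ref{tube}
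$$|\partial_z\varphi|\le C(1+m),\quad |B_z|\le Cz_\delta(1+m),\quad \Big|\frac{\mu'}\mu\Big|\le\frac1{z_\delta},\quad \frac{|(\mu^{3/4})''|}{\mu^{3/4}}\le\frac C{\delta^2}\le A .$$
Since $r^{-2}\ge KA(1+m)$, we obtain $\cL\overline\Theta/\overline\Theta\ge\frac34A(1+m)(K-C)$. This is nonnegative for large $K$.

(b) We work in the wedge
$$\cD_s=\{r>0,\ \Lambda<1,\ r^2<8A\},$$
where $1+\rho^2\le18A$, so that $\varphi_0=zm+v$. Let $h=h_1+h_2+h_3$, with
$$h_1=e^{-MAr^2/8},\qquad h_2=e^{\sigma A(\Lambda-1)},\qquad h_3=e^{(r^2-8A)/16},\qquad \sigma=\frac{\delta^2}{1000}.$$
Then $h\ge1$ on $\partial\cD_s$. We claim that, for some $c_\delta>0$,
\begin{equation}\label{Lh}
\cL h\ge-e^{-c_\delta A}\qquad\text{in }\cD_s .
\end{equation}

First,
$$\cL h_1=\frac{MAr^2}{8}h_1\Big\{2A\partial_z\varphi-\frac{MA}2-1-\frac{A'}A\Big\}.$$
If $r\le\delta$, then $\rho_\delta\le2\delta$, and $\partial_z\varphi\ge m-\rho|m'|-C\ge M-C\ge M/2$. So $\cL h_1\ge0$ there. If $r\ge\delta$, then $|\cL h_1|\le C_\delta A^3e^{-MA\delta^2/8}$.

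Second,
$$\cL h_2=\sigma Ah_2\Big\{\frac{A'}A(\Lambda-1)+\Big(\frac y2+AB\Big)\cdot\nabla\Lambda-\Delta_-\Lambda-\sigma A|\nabla\Lambda|^2\Big\}.$$
In $\cD_s$ we have
$$0\le y\cdot\nabla\Lambda\le2,\qquad |\nabla\Lambda|^2\le\frac8{\delta^2+r^2},\qquad 0\le\Delta_-\Lambda\le\frac{10}{\delta^2+r^2},$$
and $(\delta^2+r^2)^{-1}\le2\delta^{-2}(1+\rho^2)^{-1}$. If $\Lambda\ge\frac12$, then Lemmas~\ref{base}(b) and~\ref{tube}(b) give $B\cdot\nabla\Lambda\ge\frac1{10}(1+\rho^2)^{-1}$. The expression in braces is then at least
$$\frac{A}{20(1+\rho^2)}-\frac\eta2\ge\frac1{360}-\frac1{400}>0 .$$
If $\Lambda\le\frac12$, then $|\cL h_2|\le C_\delta A^2e^{-\sigma A/2}$.

Third,
$$\cL h_3=h_3\Big\{\frac{3r^2}{64}-\frac A8r^2\partial_z\varphi-\frac{A'}2\Big\}.$$
If $r^2\ge4A$, then $r^2\partial_z\varphi\le r^2m+o(1)\le1$, so $\cL h_3\ge0$. If $r^2\le4A$, then $|\cL h_3|\le C_\delta A^2e^{-A/4}$. This proves \eqref{Lh}.

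It follows that
$$\underline\Theta=\frac78-h-\int_{s_0}^se^{-c_\delta A(s')}\dd s'$$
satisfies $\cL\underline\Theta\le0$ in $\cD_s$, and $\underline\Theta<0$ on $\partial\cD_s$. Consider the time $s_0$. At points of $\cD_{s_0}$ with $r\le\delta$ we have $\mu\ge M/8$, so $\Theta\ge1-h_1$. At points with $r\ge\delta$ we have $\Theta\ge1-e^{-A\delta^2}\ge\frac78$. Thus $\underline\Theta\le\Theta$ initially, and by comparison for all $s$.

At the points named in (b), $h_1\le e^{-2}$ and $h_2+h_3=o(1)$. By \eqref{sum}, $\Theta\ge\frac34-e^{-2}-o(1)\ge\frac12$ there.
\end{proof}

The last two lemmas estimate the two sides of \eqref{Cas}, and the work done by the force. For admissible $g$, define
\begin{align*}
S_g&=\int g(W)\,\partial_z\frac{\Theta^2}{r^4}\dd y,\\
I_g&=\int g(W)\Big\{\partial_sW+\Big(\frac32+\frac{A'}A\Big)W+\frac12y\cdot\nabla W-\Delta_+W\Big\}\dd y,\\
\cE&=\Big(\frac{A'}A-\frac14\Big)\|B\|_{L^2}^2+\int B\cdot\partial_sB\dd y+\|\nabla B\|_{L^2}^2+\frac{\gamma^2}A\int\partial_z\varphi\,\frac{\Theta^2}{r^2}\dd y .
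\end{align*}

\begin{lem}\label{gain}
If \eqref{sum} holds, then $S_g\ge AM[g]/512$ for every admissible $g$.
\end{lem}

\begin{proof}
Integrating by parts in $z$,
$$S_g=-\iint\frac{\Theta^2}{r^3}\,\partial_z(g(W))\dd z\dd r .$$
On $\{r\le A^{-1/3},\ |z|\le1\}$ we have $\partial_z(g(W))\le0$, so every part of this set contributes a nonnegative amount. For $16\le MAr^2\le32$ we have $W=Ha(z)$ there, and $g(W)$ drops by $[g]$ across $|z|\le\delta/2$. By Lemma~\ref{swirl}(b), the contribution of the set is at least
$$\frac{[g]}4\cdot\frac12\Big(\frac{MA}{16}-\frac{MA}{32}\Big)=\frac{AM[g]}{256}.$$
At the remaining points either $|z|\ge1$, where $\mu\le2K$, or $r\ge A^{-1/3}$. By Lemmas~\ref{tube}(c) and~\ref{swirl}(a), their contribution is at most
$$N[g]\Big(\int_0^\infty\min\{1,(2KAr^2)^{3/2}\}\frac{\mathrm dr}{r^3}+\int_{A^{-1/3}}^\infty\frac{\mathrm dr}{r^3}\Big)\le N(3K+1)A[g]$$
in absolute value. The lemma follows once $M\ge512N(3K+1)$.
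\end{proof}

\begin{lem}\label{cost}
{\rm(a)} There is an absolute constant $C_1$ such that $I_g\le C_1(1+LA'/A)[g]$ for every admissible $g$.

{\rm(b)} For $g(k)=k$ we have $I_g\le C_\delta$.

{\rm(c)} If $\eta$ is a sufficiently small absolute constant, then $\cE\le0$.
\end{lem}

\begin{proof}
(a) We use $|g(W)|\le[g]$, and the fact that $\cT$ has measure $2A^{-1/3}$. By Lemmas~\ref{base}(a) and~\ref{tube}(a), $\|\partial_sW\|_{L^1}\le C$ and $\|W\|_{L^1}\le CL$. This bounds the terms containing $\partial_sW$ and $A'/A$.

Let $G(k)=\int_0^kg$. Since $|W_0|\le C\rho^{-3}$ and $|W|\le H$, we have $k\,|\{|W|>k\}|\le C$ for all $k>0$. Using $Wg(W)-G(W)=\int_0^Wkg'(k)\dd k$, we get
\begin{align*}
\int g(W)(3W+y\cdot\nabla W)\dd y&=3\int\big(Wg(W)-G(W)\big)\dd y\\
&\le3\int_{-H}^Hg'(k)\,|k|\,\big|\{|W|>|k|\}\big|\dd k\le C[g].
\end{align*}
Next, $W=W_0$ outside $\cT$. So Lemmas~\ref{base}(c) and~\ref{tube}(a) yield
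$$-\int g(W)\Delta W\dd y\le\int g'(W_0)|\nabla W_0|^2\dd y+[g]\big(\|\Delta W_0\|_{L^1(\cT)}+\|\Delta V\|_{L^1}\big)\le C[g].$$
Finally, $W$ vanishes on the axis for $|z|\le1$, and therefore
$$-\int g(W)\frac2r\partial_rW\dd y=2\int G(W(0,z))\dd z\le2[g]\int_{|z|\ge1}|W_0(0,z)|\dd z\le C[g].$$

(b) In this case
$$I_g=\int W\partial_sW\dd y+\Big(\frac34+\frac{A'}A\Big)\|W\|_{L^2}^2+\|\nabla W\|_{L^2}^2+\int W(0,z)^2\dd z .$$
Each term is at most $C_\delta$, by Lemmas~\ref{base}(a) and~\ref{tube}(a).

(c) On $\{2\le\rho\le5\sqrt A,\ |z|\le r/2\}$, \eqref{m} gives $\partial_z\varphi_0\ge m/2$, and so $|B_0|\ge c/\rho$. Since $\|B_1\|_{L^2}=o(1)$, we find $\|B\|_{L^2}\ge cA^{1/4}$. On the other hand,
$$\|\partial_sB\|_{L^2}\le C\eta A^{1/4}+o(1),\qquad \|\nabla B\|_{L^2}=\|rW\|_{L^2}\le C .$$
Lemma~\ref{swirl}(a) gives
\begin{equation}\label{lin}
\Theta^2\le\Theta\le\Theta^{2/3}\le C_\delta\sqrt A\,r .
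\end{equation}
Also $\iint|\partial_z\varphi|\dd r\dd z\le C_\delta L$. Hence the last term of $\cE$ is at most $C_\delta A^{-1/2}L$. Altogether
$$\cE\le\Big(C\eta+o(1)-\frac14\Big)\|B\|_{L^2}^2+C,$$
which is negative if $\eta$ is small and $A$ is large.
\end{proof}

\section{Proof of the results}

We return to the variables $(x,t)$. Assume \eqref{sum}. Define $u=b+r^{-1}\Gamma e_\theta$ by \eqref{ans}, take $p=0$, and let $F$ be defined by \eqref{NS}. The field $B_0$ is compactly supported, $B_1$ decays like $\rho^{-3}$ together with its derivatives, and $\Gamma/r^2$ is a Schwartz function. Hence $u\in C^\infty([0,T);H^j)$ for every $j$. We first record what is common to both theorems.

By \eqref{Gam} and \eqref{Th}, $F_\theta=-\kappa u_\theta$ with $\kappa=-\gamma'/(\tau\gamma)\ge0$. This is condition (i). Testing the equation of $u_\theta$ with $u_\theta$ gives
$$\frac12\frac{\mathrm d}{\mathrm dt}\|u_\theta\|_{L^2}^2+\|\nabla(u_\theta e_\theta)\|_{L^2}^2=-\int\frac{u_r}ru_\theta^2\dd x-\kappa\|u_\theta\|_{L^2}^2 .$$
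We insert this in \eqref{en} and change variables, to obtain
$$\int F\cdot u\dd x=\tau^{-1/2}A^2\cE-\kappa\|u_\theta\|_{L^2}^2 .$$
So (ii) follows from Lemma~\ref{cost}(c).

Now let $\beta$ be as in (iii). At a fixed time, the function $g(k)=\beta'(\tau^{-3/2}Ak)$ is admissible. Multiply \eqref{Om} by $\beta'(\Omega)$ and integrate. The transport term vanishes because $\nabla\cdot b=0$, and we are left with
\begin{equation}\label{key}
\int\beta'(\Omega)\frac{(\nabla\times F)_\theta}r\dd x=\frac A\tau\Big(I_g-\frac{\gamma^2}AS_g\Big)\le\frac A\tau\Big(I_g-\frac{\gamma^2M}{512}[g]\Big),
\end{equation}
where we used Lemma~\ref{gain}.

At the rescaled point $(r,z)=(2,0)$ we have $|B|\ge2m(2)-o(1)\ge c$, while $|B|\le C(1+\rho)^{-1}$ everywhere. By \eqref{lin}, $|u_\theta|\le C_\delta\sqrt{A/\tau}$. Consequently
\begin{equation}\label{size}
c\,A\tau^{-1/2}\le\|u(t)\|_{L^\infty(|x|\le2\sqrt\tau)}\le\|u(t)\|_{L^\infty}\le C_\delta A\tau^{-1/2}.
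\end{equation}
By \eqref{pos} we also have $\|\Omega(t)\|_{L^2}=\tau^{-3/4}A\|W\|_{L^2}\ge c\,\tau^{-3/4}A$. Thus $u$ blows up at time $T$. It remains to choose the parameters so that \eqref{key} is nonpositive, and to verify the stated bounds.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Take $\gamma\equiv\eps$. Then $F_\theta=0$ and $0\le\Gamma\le\eps$. Fix $\delta$ small enough for the lemmas, and such that
$$\eps^2M\ge1024\,C_1 .$$
With $c_\delta$ from Lemma~\ref{swirl}, let
$$A(s)=\frac2{c_\delta}\ln s .$$
Then $e^{-c_\delta A}=s^{-2}$ and $A'/A=1/(s\ln s)$. If $s_0>e$ is large, then $A(s_0)$ is as large as the lemmas require, \eqref{sum} holds, $A'\le\eta A$, and $LA'/A\le1$. Lemma~\ref{cost}(a) now gives
$$I_g\le2C_1[g]\le\frac{\eps^2M}{512}[g]$$
for every admissible $g$. By \eqref{key}, the force is dissipative.

The first part of \eqref{rate} is \eqref{size}. For the second part, note that $r|u_\theta|\le\eps$ and $r|b|\le A\rho|B|\le CA$. Let $r\le e^{-e}$. If $r\le\tau^{1/4}$, then $s\le4\ln(1/r)$, and so $A\le C_\eps\ln\ln(1/r)$. If $r\ge\tau^{1/4}$, then $\rho\ge e^{s/4}\ge10\sqrt A$. There $B=B_1$, and $r|b|\le A\rho^{-2}\le1$ by Lemma~\ref{tube}(b). This proves \eqref{rate}.
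\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Fix any $\delta$ small enough for the lemmas, and take
$$A(s)=e^{\eta s},\qquad \gamma(s)=K_1s^{-1/4}.$$
For $g(k)=k$ we have $[g]=2H=2\sqrt{\eta s}$. Hence
$$\frac{\gamma^2M}{512}[g]=\frac{K_1^2M\sqrt\eta}{256}.$$
Choose $K_1$ so that this exceeds the constant $C_\delta$ in Lemma~\ref{cost}(b). Then choose $s_0$ so large that the lemmas apply, \eqref{sum} holds and $\gamma\le1$. For $\beta(k)=k^2$, the function $g$ in \eqref{key} is a positive multiple of $g(k)=k$. So the force is $L^2$-dissipative.

Let $0<r\le\frac12$. If $r\ge\tau$, then $|\ln r|\le s$, and
$$|\Gamma|\le\gamma\le K_1|\ln r|^{-1/4}.$$
If $r<\tau$, then $Ar^2/\tau=r^2\tau^{-1-\eta}\le r^{1/2}$. Lemma~\ref{swirl}(a) then gives $|\Gamma|\le C_\delta r^{3/8}$, which is also bounded by a constant times $|\ln r|^{-1/4}$.
\end{proof}

\end{document}
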